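\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathbb O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\hl}{\widehat\lambda}
\newcommand{\hU}{\widehat U}
\newcommand{\tU}{\widetilde U}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\Mult}{\mathsf{Mult}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\orth}{orth}

\title{Optimal Differentially Private PCA and Covariance Estimation\\ for an Arbitrary Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

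\begin{document}
\maketitle

\begin{abstract}
Without privacy, the error of covariance estimation is governed by the effective rank. Under differential privacy, optimal rates have been available for spiked and for well-conditioned covariance matrices. We determine the minimax rate of private Gaussian covariance estimation in spectral norm for an arbitrary spectrum and every $\eps\le1$. We do the same for principal subspaces of diverging rank with a constant relative eigengap. The bounds match up to a factor in the sample size that is polylogarithmic in $n$, $p$, $1/\delta$ and the condition number.

Both rates are given by one explicit recursion in the eigenvalues. For eigenvalues $j^{-a}$ with $a>1$, constant accuracy takes about $p^{1/(1+a)}/\eps$ observations in dimension $p$, polynomially fewer than $\sqrt p/\eps$, and this is achieved in polynomial time. Spectra with gaps produce further regimes, in which the squared error decays like $(n\eps)^{-4}$. The estimators are private on all data sets and use ridge filters to remove their own noise. The lower bounds rest on an inequality that limits how quickly the noise of any private estimator can decrease along the spectrum.
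\end{abstract}

\section{Introduction}

Principal component analysis (PCA) and covariance estimation remain useful in high dimensions because the eigenvalues of a covariance matrix usually decay. For Gaussian data, \citet{KL17} made this precise. For every $\Sigma$, the spectral norm error of the sample covariance matrix is determined by $\|\Sigma\|$ and $\tr\Sigma$, and the ambient dimension plays no role.

When the observations describe individuals, the estimator is often required to be differentially private \citep{DMNS06}. It must then be randomized in every direction in which an observation might lie, and these directions are themselves unknown. \citet{CXZ24} studied the resulting cost in the spiked model, where all but $r$ eigenvalues are equal. This paper determines the cost for a general sequence of eigenvalues.

\subsection{Problem formulation}

Fix $p\ge2$ and $\lambda_1\ge\dots\ge\lambda_p>0$, and write $\tau_k=\sum_{j>k}\lambda_j$ for real $k\ge0$. We observe $X_1,\dots,X_n$, i.i.d.\ from $\cN(0,\Sigma)$, where $\Sigma$ belongs to
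\[
\Theta=\{\Sigma:\ \lambda_j/2\le\lambda_j(\Sigma)\le\lambda_j\text{ for all }j\}.
\]
Thus the eigenvalues are known within a factor of two and the eigenvectors are arbitrary. Nothing else is assumed for covariance estimation.

Let $\OO_{p,r}$ be the set of $p\times r$ matrices with orthonormal columns. In PCA the target is $UU^\top$, where $U\in\OO_{p,r}$ holds the leading $r<p$ eigenvectors. For this problem we fix a constant $\kappa\ge2$, work on $\Theta_r=\{\Sigma\in\Theta:\lambda_{r+1}(\Sigma)\le(1-1/\kappa)\lambda_r(\Sigma)\}$, and assume
\begin{equation}\label{eq:cond}
\lambda_1\le\kappa\lambda_r,\qquad r\lambda_{r+1}\le\kappa\tau_r .
\end{equation}
Both inequalities are automatic when $r=1$. They correspond to the bounded condition number and the requirement $2r\le p$ in \citet{CXZ24}.

An algorithm $\mathcal M$ is $(\eps,\delta)$-differentially private (DP) if $\PP(\mathcal M(x)\in E)\le e^\eps\PP(\mathcal M(x')\in E)+\delta$ for all events $E$ and \emph{all} data sets $x,x'\in(\mathbb R^p)^n$ that differ in one observation. Throughout, $0<\eps\le1$, $0<\delta\le1/2$ and
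\[
L=\log\frac{4np\lambda_1}{\delta\lambda_p}.
\]
The norms $\|\cdot\|$ and $\|\cdot\|_{\rm F}$ are the spectral and Frobenius norms. Positive constants $c,C,C_0,C_1$ are absolute, or depend only on $\kappa$ when $\kappa$ appears in the hypotheses. The values of $c$ and $C$ may change from line to line.

\subsection{Main contribution}

For an integer $q\ge1$ and real $n>0$, put $\beta=q/(n\eps)^2$ and $K=\beta^{-1/2}$. Define the \emph{noise profile} $s_j=s_j(q,n)$, $j\le p$, by $s_1=\beta\tau_0$ and
\begin{equation}\label{eq:rec}
s_{k+1}=\begin{cases}\min\{s_k,\ \beta\tau_kA_k\},&k\le n,\\ s_k,&k>n,\end{cases}
\qquad\text{where}\quad A_k=1+\sum_{j\le k}\frac{s_j}{\lambda_j}.
\end{equation}
With $\Psi_q(n)=\tau_0/n+\sum_js_j(q,n)$, let
\begin{equation}\label{eq:rates}
\cR_U(n)=1\wedge\frac1{\lambda_r}\Big(\frac{\tau_r}n+\sum_{j>r}s_j(r,n)\Big),\qquad
\cR_\Sigma(n)=\max_{q\le p}\ \min\big\{\lambda_q^2,\ \lambda_q\Psi_q(n)\big\}.
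\end{equation}
We prove that, with infima over all $(\eps,\delta)$-DP estimators,
\begin{align*}
c\,\cR_U(nL^C)&\le\inf_{\tU}\sup_{\Sigma\in\Theta_r}\EE\|\tU\tU^\top-UU^\top\|^2\le C\,\cR_U(n/L^C),\\
c\,\cR_\Sigma(nL^C)&\le\inf_{\tS}\sup_{\Sigma\in\Theta}\EE\|\tS-\Sigma\|^2\le C\,\cR_\Sigma(n/L^C).
\end{align*}
The lower bounds require $\delta\le(\eps/p)^3$, and the first line requires $n\eps\ge L^Cr^{3/2}$.

The number $s_j$ is the variance of the privacy noise left along the $j$-th eigenvector when $q$ vectors are estimated together. Noise of variance $\beta\tau_k$ hides the part of an observation that lies beyond the first $k$ eigenvectors. But if the noise is larger along the first $k$ eigenvectors, its shape discloses them. The factor $A_k$ is the price of this second disclosure. Beyond index $n$ the directions have not been observed, and no further shaping is possible.

Section~\ref{sec:special} draws three consequences. First, for $\lambda_j=j^{-a}$ with $a>1$, both problems need about $p^{1/(1+a)}/\eps$ observations for constant accuracy. Second, for spectra without large gaps the recursion has a closed form, attained in polynomial time: the noise can be adapted to the first $n\eps/\sqrt q$ eigenvectors and essentially no more. Third, that closed form is wrong in general. A gap located between the indices $n\eps/\sqrt q$ and $n$ changes even the power of $n\eps$ in the rate.

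\subsection{Related work}

\citet{CXZ24} derived the rates for the spiked model. Their privacy guarantee holds with high probability when an observation is replaced by an independent copy, and their lower bounds concern exponentially small $\delta$. \citet{LCXZ24} proved lower bounds for the federated version by a van Trees inequality. Algorithms with worst-case privacy were given by \citet{LKJO22} for rank one and by \citet{DS26} for general rank; the latter attain the spiked-model rate. \citet{EN26} and \citet{GKTY26} study gap-free guarantees. For well-conditioned matrices, covariance estimation in spectral norm takes about $p^{3/2}/\eps$ observations \citep{KLSU19,KMS22,N23}. To our knowledge, no earlier guarantee for either problem applies to the spectrum $j^{-a}$ with substantially fewer than $\sqrt p/\eps$ observations.

\citet{SS21} and \citet{T24} showed that a subspace can be learned with a dimension-free sample size when the ratio of the eigenvalues below and above it is polynomially small in $p$. For mean estimation, \citet{DJYZZ24} obtained dimension-free rates when the covariance is known. \citet{GLSUZ26} proved that this fails when the covariance is an unknown projector of rank well above $n$. Their argument, that unobserved directions are uniformly distributed, is also the idea behind Lemma~\ref{lem:huge}.

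Our outer iteration is the noisy power method of \citet{HP14}. The release mechanisms use propose-test-release \citep{DL09}. Lemma~\ref{lem:general} combines the volume test of \citet{BGSUZ21} with ideas from private Lipschitz extension \citep{BCSZ18,LRSS25}. Lemma~\ref{lem:fast} adapts the stable outlier filters of \citet{BHS23} and \citet{ISSP24}. Lemma~\ref{lem:ibp} joins the score attack \citep{CWZ23} to the use of orthogonal invariance in the non-private lower bounds of \citet{W22}. The new ingredients are the recursion \eqref{eq:rec}, the filtering scheme that attains it, and the comparison of spectral blocks in Lemmas~\ref{lem:pair} and~\ref{lem:chain}.

\subsection{Organization of the paper}

Section~\ref{sec:method} describes the estimators. Sections~\ref{sec:upper} and~\ref{sec:lower} state the upper and lower bounds. Section~\ref{sec:special} treats computation and examples, and Section~\ref{sec:disc} lists limitations. Auxiliary facts are collected in Section~\ref{sec:tech}. Proofs are in the appendices.

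\section{Methodology: Ridge Filtering of the Privacy Noise}\label{sec:method}

Let $\hS=n^{-1}\sum_iX_iX_i^\top$ have eigenvalues $\hl_1\ge\dots\ge\hl_p$. For $\gamma>0$ write $M=\hS+\gamma I$ and $F=\hS M^{-1}$. Suppose that $y=\hS u+e$ has been released, where $u$ is public and $e$ is noise. Then
\begin{equation}\label{eq:fix}
M^{-1}(y+\gamma u)=u+M^{-1}e,\qquad F(y+\gamma u)=\hS u+Fe .
\end{equation}
So the filter keeps $\hS u$ and damps the noise in the directions of variance below $\gamma$. The filtered vector depends on the data and needs new noise, but it needs less than $y$ did. We repeat this step, halving the noise variance each time.

\subsection{Releasing a filtered vector}

The next two lemmas make one step private on all data sets. Fix a public vector $y$, numbers $\gamma,\sigma>0$, and $\eps_0,\delta_0\in(0,1/2]$. Put $L_0=\log(n/\delta_0)$ and $m=\lceil2\eps_0^{-1}\log(8/\delta_0)\rceil$, and suppose that $4m\le n$. Here $M$ and $F$ are computed from an arbitrary data set $x$, and a mechanism is allowed to abort.

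\begin{lemma}\label{lem:general}
There is a $(C\eps_0,C\delta_0)$-DP mechanism whose output is within total variation distance $C\delta_0$ of $\cN(Fy,\sigma^2I)$ at every $x$ such that $n^{-1}\sum_{i\in S}x_ix_i^\top\preceq M/2$ for all $|S|\le3m$, and
\[
\max_i|x_i^\top M^{-1}y|\cdot\max_i\|\gamma M^{-1}x_i\|\le c\,n\eps_0\sigma/\sqrt{L_0}.
\]
\end{lemma}

This mechanism is not computationally efficient. For an efficient one, split $[n]$ into $4m$ fixed cells of nearly equal size. Given $\Lambda>0$, say that a cell $S$ \emph{covers} a vector $v$ if
\[
vv^\top\preceq m\Lambda\Big(\frac\gamma{4m}I+\frac1n\sum_{i\in S}x_ix_i^\top\Big).
\]

\begin{lemma}\label{lem:fast}
Let $R,\Lambda>0$ satisfy $10m\Lambda\le n$ and $R\sqrt{\gamma\Lambda}\le c\,n\eps_0\sigma/\sqrt{L_0}$. There is a polynomial-time $(C\eps_0,C\delta_0)$-DP mechanism whose output is within total variation distance $\delta_0$ of $\cN(Fy,\sigma^2I)$ whenever every cell covers every $x_i$ and $\max_i|x_i^\top M^{-1}y|\le R$.
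\end{lemma}

Running times refer to real arithmetic, with eigendecompositions and convex quadratic programs solved exactly.

\subsection{Differentially private estimators}

Put $\bar n=n/L^{C_0}$, where $C_0$ is large compared with the constants $C$ in the algorithms. If any step aborts, the estimator returns a fixed value.

\begin{algo}[Private product $\Mult(Y;q,b)$]\label{alg:mult}
The inputs are an integer $q\le p$, a matrix $Y$ with at most $C(q+L)$ columns, and a scale $b>0$. Compute $\beta,K,s_j,A_k$ at $(q,\bar n)$, and abort if $K<1$. Let $\sigma_t^2=2^{-t}s_1$, and let $T$ be the largest integer with $\sigma_T^2\ge s_p$. For $1\le t\le T$ set
\[
k_t=\#\{j:s_j>\sigma_t^2\},\qquad\gamma_t=\frac{\sigma_t^2}{\beta A_{k_t}(k_t\wedge K)} .
\]
Take $\eps_0=c\eps/(L^4\sqrt q)$ and $\delta_0=e^{-CL}$. For each column $u$ of $Y/\sqrt b$:
\begin{enumerate}
\item Clip the vectors $X_iX_i^\top u$ to norm $CL\sqrt{\tau_0}$, average them, and add $\cN(0,\sigma_0^2I)$. Call the result $y_0$.
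\item For $t=1,\dots,T$, let $y_t$ be the output of Lemma~\ref{lem:general} with $(y,\gamma,\sigma)=(y_{t-1}+\gamma_tu,\gamma_t,\sigma_t)$.
\item Return $\sqrt b\,y_T$ as the corresponding column of the output.
\end{enumerate}
\end{algo}

Let $\orth(Z)$ be an orthonormal basis of the range of $Z$, padded with zero columns to the size of $Z$. A \emph{power step} computes a product $Z$ from $Y$ and replaces $Y$ by $\orth(Z)$. A \emph{random start for rank $q$} is $\orth(G)$, where $G$ is a standard Gaussian $p\times\lceil C(q+L)\rceil$ matrix.

\begin{algo}[PCA]\label{alg:pca}
From a random start for rank $r$, make $\lceil CL\rceil$ power steps with $Z=\Mult(Y;r,2\lambda_1)$. Replace $Y$ by the top $r$ left singular vectors of the last $Z$. Make $\lceil CL\rceil$ further power steps and return $\tU=Y$, completed to an element of $\OO_{p,r}$ if necessary.
\end{algo}

\begin{algo}[Covariance estimation with target accuracy $\alpha\ge\lambda_1/\sqrt n$]\label{alg:cov}
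Start from $S=0$ and $\zeta=2\lambda_1$. While $\zeta\ge200\alpha$:
\begin{enumerate}
\item For $2\le i\le CL$, let $U_i$ hold the $q_i$ eigenvectors of $S$ with eigenvalues in $(2^i\zeta,2^{i+1}\zeta]$. Omitting the empty bands, put $S_1=\sum_i\Mult(U_i;q_i,500\lambda_{q_i})U_i^\top$ and $\Pi=I-\sum_iU_iU_i^\top$.
\item Let $q=\#\{j:\lambda_j\ge\zeta/100\}$. From a random start for rank $q$, make $\lceil CL\rceil$ power steps with $Z=\Pi\,\Mult(\Pi Y;q,500\lambda_q)$. Compute one more $Z$ from the final $Y$.
\item Replace $S$ by the symmetric part of $S_1+S_1^\top\Pi+ZY^\top$, and halve $\zeta$.
\end{enumerate}
Return the matrix $\tS$ obtained by clipping the eigenvalues of $S$ to $[0,\lambda_1]$.
\end{algo}

\section{Upper Bounds with Differential Privacy}\label{sec:upper}

We write \emph{w.h.p.}\ for probability at least $1-e^{-C'L}$, where $C'$ can be made as large as desired by adjusting the other constants. Polynomially many such events, in $n$, $p$ and $L$, may be intersected.

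\subsection{The remaining noise and the power method}

\begin{lemma}\label{lem:mult}
Each call of Algorithm~\ref{alg:mult} is $(c\eps/L^2,c\delta/L^2)$-DP, where $c$ is as small as desired. Now let $\Sigma\in\Theta$, and consider $CL^2$ calls whose inputs depend on the data only through earlier outputs. There is a coupling under which, w.h.p., the following holds for as long as $K\ge1$ and all input columns $v$ satisfy $v^\top\hS v\le b$. Each call returns
\[
\hS Y+\sqrt b\,\phi(\hS)^{1/2}G,
\]
where $G$ is a fresh standard Gaussian matrix and $\phi$ is a nondecreasing function with
\begin{equation}\label{eq:phi}
\phi(x)\le12s_{k+1}\Big(1\vee\frac{kx}{\tau_k}\Big)\quad(0\le k<p),\qquad
\phi(\hl_j)\le24s_{\lfloor j/2\rfloor+1}\quad(j\le p).
\end{equation}
\end{lemma}

The usual analysis of the noisy power method needs the noise to be small compared with the initial overlap, which is too restrictive here. For Gaussian noise this condition can be dropped.

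\begin{lemma}\label{lem:power}
Let $\Gamma\succeq0$, let $\Gamma_q$ be its best rank-$q$ approximation, and let $0<\eta\le1/2$. From a random start for rank $q$, make at least $CL$ power steps with $Z=\Gamma Y+\Xi$, where the constants depend on $\eta$. Suppose that, given the past, $\Xi$ has i.i.d.\ centered Gaussian columns, and that $\|\Xi\|\le\nu$ w.h.p. Then w.h.p.
\[
\|(I-YY^\top)\Gamma_q\|\le\frac{\lambda_{q+1}(\Gamma)+\nu}{1-\eta},\qquad\text{where }\lambda_{p+1}(\Gamma)=0 .
\]
\end{lemma}

\subsection{Upper bounds}

\begin{theorem}\label{thm:upca}
Assume \eqref{eq:cond} and $n\eps\ge L^Cr^{3/2}$. Algorithm~\ref{alg:pca} is $(\eps,\delta)$-DP and
\[
\sup_{\Sigma\in\Theta_r}\EE\|\tU\tU^\top-UU^\top\|^2\le C\,\cR_U(n/L^C).
\]
\end{theorem}

\begin{theorem}\label{thm:ucov}
For every spectrum, Algorithm~\ref{alg:cov} with $\alpha^2=\cR_\Sigma(n/L^C)$ is $(\eps,\delta)$-DP and
\[
\sup_{\Sigma\in\Theta}\EE\|\tS-\Sigma\|^2\le C\,\cR_\Sigma(n/L^C).
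\]
\end{theorem}

\section{Minimax Lower Bounds with Differential Privacy}\label{sec:lower}

In this section $N=n\eps$ and $\delta\le(\eps/p)^3$. Let $O$ be a uniformly random orthogonal matrix. Replacing $\tU(x)$ by $O^\top\tU(Ox)$, or $\tS(x)$ by $O^\top\tS(Ox)O$, preserves privacy and does not increase the maximal risk. The new estimator is \emph{equivariant}: an orthogonal transformation of the data transforms the law of the output in the same way. We therefore let $W$ be the output of an equivariant $(\eps,\delta)$-DP algorithm, and take $\Sigma\in\Theta$ diagonal with nonincreasing entries.

\subsection{DP-constrained comparison of spectral blocks}

For $j<k$, let $\partial_{jk}$ be the derivative along rotations of the $(j,k)$ coordinate plane. On the rows of a frame, $\partial_{jk}w_k=w_j$ and $\partial_{jk}w_j=-w_k$. On a symmetric matrix, $\partial_{jk}Q_{jk}=Q_{jj}-Q_{kk}$. Put $Z_i=\Sigma^{-1/2}X_i$ and $b_{jk}=(\Sigma_{jj}-\Sigma_{kk})/\sqrt{\Sigma_{jj}\Sigma_{kk}}$, so that $b_{jk}^2\le2\lambda_j/\lambda_k$.

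\begin{lemma}\label{lem:ibp}
Let $\xi_{jk}$, $j<k$, be bounded functions of $W$ with bounded derivatives $\partial_{jk}\xi_{jk}$. Then
\[
\EE\sum_{j<k}\partial_{jk}\xi_{jk}=\EE\sum_{j<k}b_{jk}\xi_{jk}\sum_{i=1}^nZ_{ij}Z_{ik}
\le CN\Big(\EE\sum_{j<k}b_{jk}^2\xi_{jk}^2\Big)^{1/2}.
\]
\end{lemma}

In the rest of this subsection $W\in\OO_{p,r}$, and $W_B$ consists of its rows in $B$. The next lemma is the main inequality. It says that the average squared entry of $W$ cannot drop much from one large block of eigenvectors to a later one, unless the eigenvalues drop a great deal. Its leading constant is close to one, which allows it to be applied many times in succession.

\begin{lemma}\label{lem:pair}
Let $B$ precede $B'$, with sizes $m$ and $m'>r+1$, and let $\rho=\max_{j\in B,k\in B'}\lambda_j/\lambda_k$. Let $V\in\OO_{r,d}$ and an event $\cE$ with $\PP(\cE)\ge1/2$ be functions of the rows outside $B\cup B'$. Put $G=V^\top W_B^\top W_BV/m$ and $G'=V^\top W_{B'}^\top W_{B'}V/m'$. For every $\iota>0$,
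\[
\Big(\EE\Big[\tfrac1d\tr\big((G'+\iota I)^{-1}G\big)\,\Big|\,\cE\Big]\Big)^{1/2}
\le\frac{m'}{m'-d-1}\Big(1+CN\sqrt{\frac\rho{d\,mm'}}\Big).
\]
\end{lemma}

Let $W$ estimate the coordinates in an interval $I_0=\{h-r+1,\dots,h\}$, with loss $\ell=r-\|W_{I_0}\|_{\rm F}^2$. Assume that
\begin{equation}\label{eq:target}
\lambda_{h-r+1}\le\kappa\lambda_h,\qquad h^3\le N^2 .
\end{equation}
Group the indices by the value of $\lfloor\log_2\lambda_j\rfloor$, and make one more cut after $h$. This gives $J\le CL$ consecutive \emph{blocks}. Write $m_B=|B|$ and $\mu_B=\min_{j\in B}\lambda_j$.

\begin{lemma}\label{lem:huge}
If a block has $m_B\ge8n$, then $\EE[\|W_B\|_{\rm F}^2/\ell]\le Cm_B/p$, where $0/0=0$.
\end{lemma}

Combining the last two lemmas along the spectrum produces the recursion \eqref{eq:rec}.

\begin{lemma}\label{lem:chain}
Assume \eqref{eq:target} and $\EE\ell\le rt$ with $0<t\le c$. Then for $h_0\in\{0,h\}$,
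\[
\sum_{j>h_0}s_j(r,8J^3n)\le CJ^2\lambda_ht+\frac r{N^2}\sum_{B\subset(h_0,p]}m_B^2\mu_B .
\]
\end{lemma}

\subsection{Minimax lower bounds}

\begin{theorem}\label{thm:lpca}
Assume $\lambda_1\le\kappa\lambda_r$, $n\eps\ge r^{3/2}$ and $\delta\le(\eps/p)^3$. Every $(\eps,\delta)$-DP estimator $\tU\in\OO_{p,r}$ satisfies
\[
\sup_{\Sigma\in\Theta_r}\EE\|\tU\tU^\top-UU^\top\|^2\ge\sup_{\Sigma\in\Theta_r}\frac{\EE\|\tU\tU^\top-UU^\top\|_{\rm F}^2}{2r}\ge c\,\cR_U(nL^C).
\]
This remains true if the eigenvalues of $\Sigma$ are fixed and known.
\end{theorem}

Hence $\cR_U$ is the rate in every normalized Schatten norm between the Frobenius and the spectral norm.

\begin{theorem}\label{thm:lcov}
Assume $\delta\le(\eps/p)^3$. For every spectrum, every $(\eps,\delta)$-DP estimator satisfies
\[
\sup_{\Sigma\in\Theta}\EE\|\tS-\Sigma\|^2\ge c\,\cR_\Sigma(nL^C).
\]
\end{theorem}

\section{Polynomial Time and Special Spectra}\label{sec:special}

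\subsection{Polynomial-time estimation}

Call the spectrum \emph{regular beyond $r$} if $\lambda_j\le\kappa\lambda_k$ whenever $r<j\le k\le4j$ and $k\le p$.

\begin{theorem}\label{thm:fast}
There are polynomial-time $(\eps,\delta)$-DP estimators that satisfy the bounds of Theorems~\ref{thm:upca} and~\ref{thm:ucov} with $s_{k+1}(q,n)$ in \eqref{eq:rates} replaced by
\[
\frac q{n^2\eps^2}\,\tau_{k\wedge(n\eps/\sqrt q)} .
\]
They attain the original bounds, and hence are minimax optimal in the same sense, if the spectrum is regular beyond $r$ (for PCA) or beyond $0$ (for covariance estimation).
\end{theorem}

\subsection{Examples}

We write $N=n\eps\ge1$. The first two examples follow from Lemma~\ref{lem:profile}.

\paragraph{Flat spectra.} In the spiked model with signal $\lambda\gtrsim\sigma^2$, $2r\le p$ and $N\ge r^{3/2}$, we get $\cR_U\asymp1\wedge(\sigma^2/\lambda)(p/n+rp^2/N^2)$. This is the squared rate of \citet{CXZ24}. For $\lambda_j\equiv1$ we recover $\cR_\Sigma\asymp1\wedge(p/n+p^3/N^2)$.

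\paragraph{Polynomial decay.} Let $\lambda_j=j^{-a}$, with $a>1$ and $r$ fixed. Then $\tau_k\asymp(k+1)^{1-a}$ for $k\le p/2$, and the term $q=1$ dominates $\cR_\Sigma$. Up to a logarithm when $a=2$,
\[
\cR_U\asymp\cR_\Sigma\asymp1\wedge\Big(\frac1n+\frac1{N^2}+\frac p{N^2(N\wedge p)^{a-1}}\Big).
\]
The sample size for a small constant error is therefore $p^{1/(1+a)}/\eps$, up to logarithms.

\paragraph{A gap in the noise spectrum.} Let $r=1$ and $\lambda_1=1$. Let the next $k\le p/4$ eigenvalues equal $\mu\le1/2$, and let the others equal $\nu\le k\mu/p$. Suppose that $N\le k<n$. In \eqref{eq:rec}, $s_j\asymp k\mu/N^2$ on the first half of the middle block, so $A_j\asymp k^2/N^2$ on its second half. Hence
\[
\cR_U\asymp1\wedge\Big(\frac{k\mu}n+\frac{k^2\mu}{N^2}+\min\Big\{\frac{pk\mu}{N^2},\ \frac{p^2k^2\nu}{N^4}\Big\}\Big).
\]
For $p\nu=\mu N/k$, the last term is smaller than $pk\mu/N^2$ by a factor $N$, and larger than $p^2\nu/N^2$ by a factor $k^2/N^2$. These two quantities are what one would pay by ignoring the middle eigenspace and by knowing it. Neither gives the minimax rate.

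\section{Discussion}\label{sec:disc}

The results have several limitations. The factor $L$ contains $\log(\lambda_1/\lambda_p)$, so the bounds are not sharp for exponentially ill-conditioned matrices. The estimators use the eigenvalues up to a factor of two, and their accuracy is proved for Gaussian data; their privacy needs neither assumption. For PCA we have not tracked a vanishing relative eigengap, so the weak-signal regime of the spiked model is not covered. Finally, we do not know whether a gap between the indices $n\eps/\sqrt q$ and $n$ can always be exploited in polynomial time.

\section{Technical Lemmas}\label{sec:tech}

\begin{lemma}\label{lem:profile}
\begin{enumerate}
\item[(i)] The profile is nondecreasing in $\beta$ and nonincreasing in the cutoff $n$ in \eqref{eq:rec}. For $b\ge1$, $s_j(q,bn)\le s_j(q,n)/b^2$.
\item[(ii)] For $0\le k<p$, $\ \beta\tau_{k\wedge n}\le s_{k+1}\le2e^2\beta\tau_{k\wedge K}$.
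\item[(iii)] Under \eqref{eq:cond} and $r\le K$, $\ rs_{r+1}\le C\sum_{j>r}s_j$.
\item[(iv)] If the spectrum is regular beyond $r\ge0$ and $K\ge r\vee1$, then $\sum_{j>r}s_j\ge\frac\beta3\sum_{k=r}^{p-1}\tau_{k\wedge4\kappa K}$.
\end{enumerate}
\end{lemma}

The remaining facts are standard. Part (a) below is from \citet{KL17}. Parts (b) and (c) follow from Gaussian comparison and concentration, and from concentration on the sphere with a net argument; see \citet{V18}.

\begin{lemma}\label{lem:conc}
Let $x\ge1$ and let $B$ be a fixed matrix. Each inequality below holds with probability at least $1-e^{-x}$.
\begin{enumerate}
\item[(a)] The sample covariance of $n$ draws from $\cN(0,\Gamma)$ satisfies $\|\widehat\Gamma-\Gamma\|\le C\|\Gamma\|(\rho\vee\sqrt\rho)$, where $\rho=(\tr\Gamma/\|\Gamma\|+x)/n$.
\item[(b)] A standard Gaussian $k\times d$ matrix satisfies $\|BG\|\le\|B\|_{\rm F}+\|B\|(\sqrt d+\sqrt{2x})$. If $k\le d$, then $\sigma_{\min}(G)\ge\sqrt d-\sqrt k-\sqrt{2x}$.
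\item[(c)] A uniformly random $O\in\OO_{n,d}$ satisfies $\|BO\|\le C(\|B\|_{\rm F}+\|B\|\sqrt{d+x})/\sqrt n$.
\end{enumerate}
\end{lemma}

\begin{lemma}[\citealp{DK70,YWS15}]\label{lem:dk}
Let $S,S'$ be symmetric.
\begin{enumerate}
\item[(a)] If $U\in\OO_{p,r}$ and $g=\lambda_{\min}(U^\top SU)-\lambda_{r+1}(S)>0$, then the top-$r$ spectral projector $P$ of $S$ satisfies $\|P-UU^\top\|\le\|(I-UU^\top)SU\|/g$.
\item[(b)] Let $P,P'$ be the spectral projectors of $S,S'$ for the same $r$ consecutive indices. If these eigenvalues of $S$ are at distance at least $g$ from the others, then $\|P-P'\|_{\rm F}^2\le8r\|S-S'\|^2/g^2$.
\end{enumerate}
\end{lemma}

We also use three facts from \citet{DR14}. For $\eps_0<1$, Gaussian noise of standard deviation $C\Delta\sqrt{\log(1/\delta_0)}/\eps_0$ makes two vectors at distance $\Delta$ indistinguishable in the $(\eps_0,\delta_0)$ sense. Privacy parameters add under adaptive composition. Moreover, $k$ adaptive $(\eps_0,\delta_0)$-DP releases with $\eps_0\le1$ are $(\eps_0\sqrt{2k\log(1/\delta')}+2k\eps_0^2,\ k\delta_0+\delta')$-DP for every $\delta'\in(0,1)$.

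\begin{thebibliography}{99}\small
\bibitem[Borgs et~al.(2018)]{BCSZ18} Borgs, C., J. Chayes, A. Smith, and I. Zadik (2018). Private algorithms can always be extended. arXiv:1810.12518.
\bibitem[Brown et~al.(2021)]{BGSUZ21} Brown, G., M. Gaboardi, A. Smith, J. Ullman, and L. Zakynthinou (2021). Covariance-aware private mean estimation without private covariance estimation. \emph{NeurIPS}.
\bibitem[Brown et~al.(2024)]{ISSP24} Brown, G., J. Hayase, S. Hopkins, W. Kong, X. Liu, S. Oh, J. Perdomo, and A. Smith (2024). Insufficient statistics perturbation: Stable estimators for private least squares. \emph{COLT}.
\bibitem[Brown et~al.(2023)]{BHS23} Brown, G., S. Hopkins, and A. Smith (2023). Fast, sample-efficient, affine-invariant private mean and covariance estimation for subgaussian distributions. \emph{COLT}.
\bibitem[Cai et~al.(2023)]{CWZ23} Cai, T. T., Y. Wang, and L. Zhang (2023). Score attack: A lower bound technique for optimal differentially private learning. arXiv:2303.07152.
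\bibitem[Cai et~al.(2024)]{CXZ24} Cai, T. T., D. Xia, and M. Zha (2024). Optimal differentially private PCA and estimation for spiked covariance matrices. arXiv:2401.03820.
\bibitem[Dagan et~al.(2024)]{DJYZZ24} Dagan, Y., M. Jordan, X. Yang, L. Zakynthinou, and N. Zhivotovskiy (2024). Dimension-free private mean estimation for anisotropic distributions. \emph{NeurIPS}.
\bibitem[Davis and Kahan(1970)]{DK70} Davis, C. and W. Kahan (1970). The rotation of eigenvectors by a perturbation. III. \emph{SIAM J. Numer. Anal.} 7, 1--46.
\bibitem[D\"ungler and Sanyal(2026)]{DS26} D\"ungler, J. and A. Sanyal (2026). Optimal rates for adaptive private $k$-PCA. arXiv:2611.12419.
\bibitem[Dwork and Lei(2009)]{DL09} Dwork, C. and J. Lei (2009). Differential privacy and robust statistics. \emph{STOC}.
\bibitem[Dwork et~al.(2006)]{DMNS06} Dwork, C., F. McSherry, K. Nissim, and A. Smith (2006). Calibrating noise to sensitivity in private data analysis. \emph{TCC}.
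\bibitem[Dwork and Roth(2014)]{DR14} Dwork, C. and A. Roth (2014). The algorithmic foundations of differential privacy. \emph{Found. Trends Theor. Comput. Sci.} 9, 211--407.
\bibitem[Ene and Nguyen(2026)]{EN26} Ene, A. and H. L. Nguyen (2026). Gap-free differentially private PCA for Gaussian data. arXiv:2609.31614.
\bibitem[Gaucher et~al.(2026)]{GLSUZ26} Gaucher, R., E. Linder, A. Smith, J. Ullman, and L. Zakynthinou (2026). Dimension-free private mean estimation is impossible without the covariance. arXiv:2611.06615.
\bibitem[Gu et~al.(2026)]{GKTY26} Gu, A., S. Kumar, K. Tian, and C. Yang (2026). Gap-free streaming PCA beyond rank-one updates: Near-optimal rates and applications to differential privacy. arXiv:2609.26508.
\bibitem[Hardt and Price(2014)]{HP14} Hardt, M. and E. Price (2014). The noisy power method: A meta algorithm with applications. \emph{NeurIPS}.
\bibitem[Kamath et~al.(2019)]{KLSU19} Kamath, G., J. Li, V. Singhal, and J. Ullman (2019). Privately learning high-dimensional distributions. \emph{COLT}.
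\bibitem[Kamath et~al.(2022)]{KMS22} Kamath, G., A. Mouzakis, and V. Singhal (2022). New lower bounds for private estimation and a generalized fingerprinting lemma. \emph{NeurIPS}.
\bibitem[Koltchinskii and Lounici(2017)]{KL17} Koltchinskii, V. and K. Lounici (2017). Concentration inequalities and moment bounds for sample covariance operators. \emph{Bernoulli} 23, 110--133.
\bibitem[Li et~al.(2024)]{LCXZ24} Li, J., T. T. Cai, D. Xia, and A. R. Zhang (2024). Federated PCA and estimation for spiked covariance matrices: Optimal rates and efficient algorithm. arXiv:2411.15660.
\bibitem[Linder et~al.(2025)]{LRSS25} Linder, E., S. Raskhodnikova, A. Smith, and T. Steinke (2025). Privately evaluating untrusted black-box functions. \emph{STOC}.
\bibitem[Liu et~al.(2022)]{LKJO22} Liu, X., W. Kong, P. Jain, and S. Oh (2022). DP-PCA: Statistically optimal and differentially private PCA. \emph{NeurIPS}.
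\bibitem[Narayanan(2023)]{N23} Narayanan, S. (2023). Better and simpler lower bounds for differentially private statistical estimation. arXiv:2310.06289.
\bibitem[Singhal and Steinke(2021)]{SS21} Singhal, V. and T. Steinke (2021). Privately learning subspaces. \emph{NeurIPS}.
\bibitem[Tsfadia(2024)]{T24} Tsfadia, E. (2024). On differentially private subspace estimation in a distribution-free setting. arXiv:2402.06465.
\bibitem[Vershynin(2018)]{V18} Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
\bibitem[Wahl(2022)]{W22} Wahl, M. (2022). Lower bounds for invariant statistical models with applications to principal component analysis. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58.
\bibitem[Yu et~al.(2015)]{YWS15} Yu, Y., T. Wang, and R. Samworth (2015). A useful variant of the Davis--Kahan theorem for statisticians. \emph{Biometrika} 102, 315--323.
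\end{thebibliography}

\appendix
\section{Proofs of Theorems}

Algorithms~\ref{alg:pca} and~\ref{alg:cov} access the data through at most $CL^2$ calls of $\Mult$. They are therefore $(\eps,\delta)$-DP by Lemma~\ref{lem:mult}. In the next two proofs, profiles are evaluated at $\bar n$, and $\chi=L^{-C_1}$ with $C_1$ large.

\subsection{Proof of Theorem~\ref{thm:upca}}

We show that the risk is at most $C\cR_U(\chi\bar n)$, and may assume $\cR_U(\chi\bar n)<1$. By Lemma~\ref{lem:profile}(i) and the assumption on $n\eps$,
\[
\Delta:=\frac1{\lambda_r}\Big(\frac{\tau_r}{\bar n}+\sum_{j>r}s_j\Big)\le\chi\,\cR_U(\chi\bar n)\le\chi,\qquad\beta r^2\le\chi .
\]
In particular $r\le K\le\bar n$ and $\tau_0\le C\bar n\lambda_r$. All statements below hold w.h.p.

\emph{Step 1: sampling error.} Lemma~\ref{lem:conc}(a) gives $\|\hS-\Sigma\|\le c\lambda_r$, with $c$ as small as we wish. Applied to $U_\perp^\top X_i$, where $U_\perp$ spans the complement of $U$, it gives $\hl_{r+1}\le C(\lambda_{r+1}+\tau_r/n)\le C\tau_r/r$. The vectors $U^\top X_i$ and $U_\perp^\top X_i$ are independent. Conditioning on the former, Lemma~\ref{lem:conc}(b) yields
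\[
\|U_\perp^\top\hS U\|^2\le C\lambda_1\big(\tau_r+(r+L)\lambda_{r+1}\big)/n\le CL\lambda_r^2\Delta .
\]
By Lemma~\ref{lem:dk}(a), the leading sample eigenvectors $\hU$ satisfy $\|\hU\hU^\top-UU^\top\|^2\le CL\Delta$.

\emph{Step 2: privacy noise.} Since $\|\hS\|\le2\lambda_1$, Lemma~\ref{lem:mult} applies to every product $Z=\hS Y+\Xi$. By \eqref{eq:phi}, $\phi\le12s_1$, $\phi(\hl_{r+1})\le Cs_{r+1}$ and $\sum_{j>2r}\phi(\hl_j)\le C\sum_{j>r}s_j$. Also $rs_1\le\kappa\beta r^2\lambda_r+rs_{r+1}$, because $s_{r+1}\ge\beta\tau_r$. Lemmas~\ref{lem:profile}(iii) and~\ref{lem:conc}(b) now give
\[
\|\hU_\perp^\top\Xi\|\le\nu_\perp:=C\lambda_r\sqrt{L\Delta},\qquad\|\Xi\|\le\nu:=C\lambda_r\sqrt{L\chi}.
\]

\emph{Step 3: iteration.} Define $\theta$ by $\sin\theta=\|(I-YY^\top)\hU\|$. Lemma~\ref{lem:power}, with $\eta$ small in terms of $\kappa$, gives $\sin\theta\le1-1/(2\kappa)$ after $CL$ steps. The pseudoinverse $Q=(\hU^\top Y)^+$ satisfies $\hU^\top YQ=I$, $\|Q\|=1/\cos\theta$ and $\|\hU_\perp^\top YQ\|=\tan\theta$. The next iterate contains the range of $ZQ$. So, while $\cos\theta\ge c$, the next angle satisfies
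\begin{equation}\label{eq:tan}
\tan\theta'\le\frac{\hl_{r+1}\tan\theta+\nu_\perp/\cos\theta}{\hl_r-\nu/\cos\theta}\le\Big(1-\frac1{2\kappa}\Big)\tan\theta+\frac{C\nu_\perp}{\lambda_r}.
\end{equation}
This preserves the bound on $\cos\theta$, and after $CL$ more steps $\tan\theta\le C\nu_\perp/\lambda_r+e^{-CL}$. At that point $ZZ^\top$ is within $C(\lambda_r^2\sin\theta+\lambda_r\nu)$ of a block diagonal matrix in the basis $(\hU,\hU_\perp)$. Its first block is $\diag(\hl_1^2,\dots,\hl_r^2)$ and its second block has norm at most $\hl_{r+1}^2$. By Lemma~\ref{lem:dk}(a), the top $r$ left singular vectors of $Z$ have $\tan\theta\le1$.

Inequality \eqref{eq:tan} applies also to the final steps, which use $r$ columns. Hence $\|\tU\tU^\top-UU^\top\|^2\le CL\Delta+e^{-L}$. The exceptional event adds at most $e^{-L}$ to the risk, and $e^{-L}\le\cR_U(n)$. \qed

\subsection{Proof of Theorem~\ref{thm:ucov}}

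Let $\alpha^2=\cR_\Sigma(\chi\bar n)\ge\lambda_1^2/n$. If $\lambda_1<100\alpha$, the output is $0$ and there is nothing to prove. Otherwise Lemma~\ref{lem:profile}(i) gives
\begin{equation}\label{eq:psi}
\lambda_q\Psi_q(\bar n)\le\chi\alpha^2\qquad\text{whenever }\lambda_q>\alpha .
\end{equation}
The case $q=1$ and Lemma~\ref{lem:conc}(a) give $\|\hS-\Sigma\|\le\alpha$ w.h.p.

\emph{Step 1: error of one product.} Fix $q$ with $\lambda_q>\alpha$. Then $\beta\lambda_q^2\le\lambda_qs_1\le\alpha^2$, so $K\ge1$. By Lemma~\ref{lem:profile}(ii),
\[
\Psi_i(\bar n)\ge\frac i{(\bar n\eps)^2}\sum_jj\lambda_j\ge\frac i{(\bar n\eps)^2}\max\{q\tau_q,\ q^2\lambda_q/2\}.
\]
Splitting $\tau_0=\tau_q+\sum_{i\le q}\lambda_i$ and using \eqref{eq:psi}, we obtain
\[
\lambda_qqs_1=\frac{\lambda_qq^2\tau_0}{(\bar n\eps)^2}\le\lambda_q\Psi_q(\bar n)+\sum_{i\le q}\frac2i\lambda_i\Psi_i(\bar n)\le CL\chi\alpha^2 .
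\]
By \eqref{eq:phi} and Lemma~\ref{lem:conc}(b), the noise in a call $\Mult(\cdot\,;q,500\lambda_q)$ has squared norm at most $C\lambda_q(\sum_js_j+(q+L)s_1)\le CL\chi\alpha^2$. For large $C_1$, the norms of any $CL$ such errors sum to at most $\alpha$.

\emph{Step 2: one round.} We show by induction that $\|S-\hS\|\le\zeta$ w.h.p. This holds initially. If $q_i\ge1$, Weyl's inequality gives $\lambda_{q_i}\ge(2^i-2)\zeta\ge2^{i-1}\zeta>\alpha$. The columns of $U_i$ satisfy $v^\top\hS v\le(2^{i+1}+1)\zeta\le5\lambda_{q_i}$. Thus $\|S_1-\hS(I-\Pi)\|\le\alpha$.

The bands contain all eigenvalues of $S$ above $4\zeta$. So $\Gamma=\Pi\hS\Pi$ has norm at most $5\zeta\le500\lambda_q$, where $q\ge1$ and $\lambda_q\ge2\alpha$. Moreover $\lambda_{q+1}(\Gamma)\le\zeta/100+\alpha$. Lemma~\ref{lem:power} with $\eta=1/2$ gives $\|(I-YY^\top)\Gamma\|\le3\lambda_{q+1}(\Gamma)+2\alpha$, and hence $\|ZY^\top-\Gamma\|\le3\zeta/100+6\alpha$. Since $\hS=\hS(I-\Pi)+(I-\Pi)\hS\Pi+\Gamma$, the new error is at most $3\zeta/100+8\alpha\le\zeta/2$.

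At termination $\|S-\Sigma\|\le201\alpha$, and clipping at most doubles this error. The exceptional event contributes at most $\lambda_1^2e^{-L}\le\alpha^2$ to the risk. \qed

\subsection{Proof of Theorem~\ref{thm:lpca}}

Take $h=r$, $Q=WW^\top$ and $t=\EE\ell/r$. Since $\|Q-UU^\top\|_{\rm F}^2=2\ell$, it suffices to bound $t$ from below, and we may assume $t\le c$. Note that $\sum_jQ_{jk}^2=Q_{kk}\le1$.

For a block $B$ after $r$, apply Lemma~\ref{lem:ibp} with $\xi_{jk}=Q_{jk}$ for $j\le r$, $k\in B$, and zero otherwise. With $t_B=\EE\|W_B\|_{\rm F}^2\le r$ and $r^{3/2}\le N$, it gives
\[
m_Br/2\le rt_B+CN\sqrt{t_B\lambda_1/\mu_B}\le CN\sqrt{t_B\lambda_1/\mu_B}.
\]
Since $\sum_Bt_B=rt$, we obtain $(r/N^2)\sum_Bm_B^2\mu_B\le C\lambda_rt$. Lemma~\ref{lem:chain} then yields $\sum_{j>r}s_j(r,8J^3n)\le CJ^2\lambda_rt$.

Next take $\xi_{jk}=\lambda_kQ_{jk}$ for $j\le r<k$. The identity in Lemma~\ref{lem:ibp}, the Cauchy--Schwarz inequality and $\EE(\sum_iZ_{ij}Z_{ik})^2=n$ give
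\[
r\tau_r/2\le r\,\EE\sum_{k>r}\lambda_kQ_{kk}+\sqrt{2nr\lambda_1\tau_r}\sqrt{rt}\le(r+\sqrt{2nr})\sqrt{\lambda_1\tau_r\,rt}.
\]
As $r\le n$, this shows $\tau_r/n\le C\lambda_rt$. Lemma~\ref{lem:profile}(i) moves the factor $J^2$ into the sample size. The argument uses a single orbit $\{O\Sigma O^\top\}$, which proves the last assertion. \qed

\subsection{Proof of Theorem~\ref{thm:lcov}}

At the cost of a factor of four in the risk, assume that $\tS$ is symmetric, equivariant, and has eigenvalues in $[0,\lambda_1]$. Let $\alpha^2$ be its maximal risk. Indices with $\lambda_q<C_1\alpha$ contribute at most $C_1^2\alpha^2$ to $\cR_\Sigma$. Fix $q$ with $\lambda_q\ge C_1\alpha$, where $C_1$ is large. By Lemma~\ref{lem:profile}(i), it suffices to show that $\lambda_q\Psi_q(nL^C)\le L^C\alpha^2$.

\emph{Step 1: the top eigenvalue.} Compare $\diag(\lambda_1,\lambda_2/2,\dots,\lambda_p/2)$ with the matrix whose first entry is $(1-\eta)\lambda_1$ instead. For one observation, the total variation distance is $O(\eta)$ and the Kullback--Leibler divergence is $O(\eta^2)$. Changing the law of one observation at a time, privacy bounds the distance between the output laws by $Cn\eta(e^\eps-1+\delta)\le CN\eta$. Pinsker's inequality bounds it by $C\sqrt n\,\eta$. Taking $\eta=c\min\{1,n^{-1/2}\vee N^{-1}\}$ gives $\alpha\ge c\eta\lambda_1$. Hence $\lambda_1^2(n^{-1}+N^{-2})\le C\alpha^2$.

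\emph{Step 2: off-diagonal entries.} For $i\le q$ and $i<k$, take $\Sigma=\diag(\lambda_1,\dots,\lambda_i,\lambda_{i+1}/2,\dots,\lambda_p/2)$. Then $\EE(\tS_{jj}-\tS_{ll})\ge\lambda_j/4$ for $j\le i<l$. Lemma~\ref{lem:ibp} with $\xi_{jl}=\tS_{jl}/\lambda_j$ for $j\le i<l\le k$ gives
\[
i(k-i)\le CN\alpha\sqrt{i/(\lambda_i\lambda_k)} .
\]
For any $k'\le p$ with $k'\vee q\ge2$, use this with $i=\lceil(k'\wedge q)/2\rceil$ and $k=k'\vee q$. Together with Step~1 for $k'=q=1$, this proves
\begin{equation}\label{eq:direct}
q\lambda_q\,k'^2\lambda_{k'}\le CN^2\alpha^2\qquad\text{for all }k'\le p .
\end{equation}
In particular $q^3\le N^2$. With $i=1$ and $\xi_{1l}=\lambda_l\tS_{1l}$, the identity in Lemma~\ref{lem:ibp} gives $\lambda_1\tau_1/4\le\alpha\sqrt{2n\lambda_1\tau_1}$. Together with Step~1, $\lambda_1\tau_0/n\le C\alpha^2$.

\emph{Step 3: the profile.} Some interval $I_0=\{h-r+1,\dots,h\}\subset[q]$ with $r\ge q/(CL)$ has all its $\lambda_j$ within a factor of two. It satisfies \eqref{eq:target} with $\kappa=2$. Let $\Sigma_{jj}/\lambda_j$ equal $1$, $3/4$ and $1/2$ before, on and after $I_0$, respectively. The eigenvalues in $I_0$ are then at distance at least $\lambda_h/4$ from the others. Let $W$ be the equivariant version of the eigenvectors of $\tS$ with indices in $I_0$. Lemma~\ref{lem:dk}(b) gives $\EE\ell\le rt$ with $t=64\alpha^2/\lambda_h^2\le c$.

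For each block, $m_B^2\mu_B\le k'^2\lambda_{k'}$ with $k'=\max B$. So Lemma~\ref{lem:chain} with $h_0=0$, together with \eqref{eq:direct} and $\lambda_q\le\lambda_h$, yields
\[
\lambda_q\sum_js_j(r,8J^3n)\le CJ^2\alpha^2 .
\]
Finally, $s_j(q,nL^C)\le s_j(r,8J^3n)$ by Lemma~\ref{lem:profile}(i), because $q\le CLr$. \qed

\subsection{Proof of Theorem~\ref{thm:fast}}

In Algorithm~\ref{alg:mult}, use the recursion \eqref{eq:rec} with cutoff $K$ in place of $\bar n$. The proofs of Lemma~\ref{lem:profile}(i)--(iii), Lemma~\ref{lem:mult} and Theorems~\ref{thm:upca} and~\ref{thm:ucov} apply to this profile without change. Now $k=k_t\le K$ at every step. Replace Lemma~\ref{lem:general} by Lemma~\ref{lem:fast}, with $R^2=CL^3A_k$ and $\Lambda=CLk$.

We check its hypotheses. Since $n\eps_0=cL^{C_0-4}K$ and $\gamma_tk=\sigma_t^2K^2/A_k$, we have $10m\Lambda\le n$ and $R\sqrt{\gamma_t\Lambda}\le CL^2K\sigma_t$, as required. The bound by $R$ is \eqref{eq:RD} below. By \eqref{eq:sched}, $\tr(\Sigma(\Sigma+\gamma_tI)^{-1})\le2k$, so $X_i^\top(\Sigma+\gamma_tI)^{-1}X_i\le CLk$ w.h.p. Each cell has at least $C(k+L)$ observations. By Lemma~\ref{lem:conc}(a), applied to $(\Sigma+\gamma_tI)^{-1/2}X_i$, its sample covariance plus $\gamma_tI$ dominates $(\Sigma+\gamma_tI)/2$ w.h.p. Hence every cell covers every observation.

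The two claims now follow from parts (ii) and (iv) of Lemma~\ref{lem:profile}. Terms of $\cR_\Sigma$ with $K<1$ equal $\lambda_q^2$ for either profile. \qed

\section{Proofs of Lemmas}

\subsection{Proof of Lemma~\ref{lem:general}}

For $S\subset[n]$, define $F_S$ like $F$ from $n^{-1}\sum_{i\in S}x_ix_i^\top$. Let $f_S$ be the density of $\cN(F_Sy,\sigma^2I)$, and let $f=f_{[n]}$. For $0\le t\le3m$, define pointwise
\[
h_t^x=\max_{|S|=n-t}\ \min_{S'\subset S,\ |S'|\ge n-3m}e^{\eps_0(n-|S'|)}f_{S'},\qquad
H^x=\max_{t\le2m}e^{-7\eps_0t}h^x_t .
\]
Call $x$ \emph{safe} if $e^{-14\eps_0m}\int h^x_{2m}\le\delta_0\int H^x$. Let $d(x)$ be the Hamming distance to the unsafe data sets, capped at $n$. The mechanism aborts unless $d(x)+{\rm Laplace}(1/\eps_0)>m/2$. Otherwise it samples from the law $P_x$ with density proportional to $H^x$.

\emph{Privacy.} Let $x,x'$ differ in at most one index. Removing that index from $S$, or any index if it is absent, shows that $h_t^x\le h^{x'}_{t+1}$. Therefore $H^x\le e^{7\eps_0}H^{x'}+e^{-14\eps_0m}h^x_{2m}$, and symmetrically. If both data sets are safe, integration gives
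\[
\int H^{x'}\le\frac{e^{7\eps_0}}{1-\delta_0}\int H^x,\qquad P_x(E)\le\frac{e^{14\eps_0}}{1-\delta_0}P_{x'}(E)+\delta_0 .
\]
The test is $\eps_0$-DP, so this case follows by composition. If one of them is unsafe, both have $d\le1$, and both abort with probability at least $1-\delta_0$.

\emph{Accuracy.} Let $R$ and $D$ be the two maxima in the statement. Let $|S|=n-t$ with $t\le3m$, and let $\bar X$ hold the omitted observations. By the Woodbury identity,
\[
F_Sy-Fy=-\frac\gamma nM^{-1}\bar Xa,\qquad a=\big(I-\bar X^\top M^{-1}\bar X/n\big)^{-1}\bar X^\top M^{-1}y ,
\]
and $\|a\|_1\le\sqrt t\,\|a\|_2\le2tR$. Write the argument of the densities as $Fy+\sigma g$. Put $\xi=\max_i|\langle g,\gamma M^{-1}x_i\rangle|/D$ and $\vartheta=2RD/(n\sigma)$. Choose $\xi_0=C\sqrt{L_0}$ with $\xi_0^2\ge12m\eps_0$. By hypothesis $\vartheta\le\eps_0/(2\xi_0)$, so
\[
|\log(f_S/f)|\le t\vartheta\xi+t^2\vartheta^2/2\le t(\vartheta\xi+\eps_0/2).
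\]
On $\{\xi\le\xi_0\}$ it follows that $h_0^x=f$ and $h_t^x\le e^{2\eps_0t}f$, so that $H^x=f$. On the complement, $h_t^x\le e^{2\eps_0t}e^{\xi^2/8}f$. Moreover,
\[
\int_{\xi>\xi_0}e^{\xi^2/8}f\le e^{-\xi_0^2/8}\int e^{\xi^2/4}f\le2ne^{-\xi_0^2/8}\le\delta_0 .
\]
Thus $\int|H^x-f|\le2\delta_0$, $\int h_0^x\ge1/2$ and $\int h^x_{3m}\le2e^{6\eps_0m}$. Any $x'$ within distance $m$ of $x$ has $h^{x'}_{2m}\le h^x_{3m}$ and $H^{x'}\ge e^{-7\eps_0m}h_0^x$. It is safe because $4e^{-\eps_0m}\le\delta_0$. So $d(x)>m$, and the mechanism aborts with probability at most $\delta_0$. \qed

\subsection{Proof of Lemma~\ref{lem:fast}}

Let $c_i$ be the number of cells that do not cover $x_i$, and let $w_i=\min\{1,(2-c_i/m)_+\}$. Let $\psi$ be the Huber loss with threshold $3\gamma R$, so that $\psi'(z)$ is $z$ clipped to $[-3\gamma R,3\gamma R]$. Let $\theta_x$ minimize
\[
\Phi_x(\theta)=\frac\gamma2\|\theta\|^2+\frac1n\sum_iw_i\,\psi(\langle x_i,\theta-y\rangle).
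\]
Let $d(x)$ be the least integer $0\le t<m$ such that all but at most $t$ indices satisfy
\begin{equation}\label{eq:inlier}
c_i\le t\quad\text{and}\quad|\langle x_i,\theta_x-y\rangle|\le\gamma R(1+t/m).
\end{equation}
Put $d(x)=m$ if there is no such $t$. The mechanism releases $\theta_x+\cN(0,\sigma^2I)$ if $d(x)+{\rm Laplace}(1/\eps_0)<m/2$, and aborts otherwise. Under the hypotheses on $x$, all weights equal one, $\theta_x=Fy$ and $d(x)=0$. This proves the accuracy claim.

Let $d(x)=t<m$, and let $x'$ differ from $x$ at index $i_0$. Let $S$ consist of the indices other than $i_0$ that satisfy \eqref{eq:inlier}, and put $M_S=\gamma I+n^{-1}\sum_{i\in S}x_ix_i^\top$. For $i\ne i_0$, the count $c_i$ changes by at most one. So the weights on $S$ equal one in both data sets, and the at most $t$ other weights with $i\neq i_0$ change by at most $1/m$ each.

An observation $v$ of positive weight in either data set is covered by more than $2m$ cells, of which at least $m$ lie inside $S$. Summing over these cells gives $vv^\top\preceq\Lambda M_S$. Consequently
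\[
\|\nabla\Phi_{x'}(\theta_x)\|_{M_S^{-1}}=\|\nabla\Phi_{x'}(\theta_x)-\nabla\Phi_x(\theta_x)\|_{M_S^{-1}}\le g:=9\gamma R\sqrt\Lambda/n .
\]
On the ball $\|\theta-\theta_x\|_{M_S}\le\gamma R/\sqrt\Lambda$, the residuals in $S$ are at most $3\gamma R$. So $\Phi_{x'}$ is $1$-strongly convex there in the norm $\|\cdot\|_{M_S}$. The radius exceeds $g$, hence $\|\theta_{x'}-\theta_x\|_{M_S}\le g$. The residuals in $S$ therefore move by at most $g\sqrt\Lambda\le\gamma R/m$. We conclude that
\[
d(x')\le d(x)+1,\qquad\|\theta_{x'}-\theta_x\|\le9R\sqrt{\gamma\Lambda}/n .
\]
Thus $d$ has sensitivity one. If $d(x)\wedge d(x')<m$, privacy follows from the Laplace and Gaussian mechanisms. Otherwise both data sets abort with probability at least $1-\delta_0$. \qed

\subsection{Proof of Lemma~\ref{lem:mult}}

Since $s_p\ge\beta\lambda_p$, we have $T\le2L$. Also $n\eps_0=cL^{C_0-4}K$ with $K\ge1$, so $4m\le n$. As $\sigma_0=\sqrt{\tau_0}/K$, the first release is $(\eps_0,\delta_0)$-DP. A call makes at most $CqL^2$ releases, and the privacy claim follows by composition.

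\emph{Step 1: the ideal process.} Let $M_t,F_t$ correspond to $\gamma_t$. In the ideal process nothing is clipped, and each release is exactly $\cN(F_t(y_{t-1}+\gamma_tu),\sigma_t^2I)$. By \eqref{eq:fix}, the error $e_t=y_t-\hS u$ obeys $e_t=F_te_{t-1}+\sigma_tg_t$ with independent standard Gaussian $g_t$. So, given the data, $e_T\sim\cN(0,\phi(\hS))$, where
\[
\phi(x)=\sum_{t=0}^T\sigma_t^2\prod_{v=t+1}^T\Big(\frac x{x+\gamma_v}\Big)^2 .
\]
Let $t\ge1$ and $k=k_t$. Then $s_k>\sigma_t^2\ge s_{k+1}$, so $k\le\bar n$ and $s_{k+1}=\beta\tau_kA_k$. With $\gamma_0=\infty$, it follows that
\begin{equation}\label{eq:sched}
\gamma_t\ge\frac{\tau_k}{k\wedge K},\qquad\gamma_t\le\frac{\gamma_{t-1}}2,\qquad\sum_{j\le k}\frac1{\lambda_j}\le\frac{A_k}{\sigma_t^2},\qquad\frac{\tau_k}{\gamma_t^2}\le\frac{k\wedge K}{\gamma_t}\le\frac{A_k}{\sigma_t^2}.
\end{equation}
If $x\le\gamma_t$, then $\phi(x)\le\sum_{v\le t}4^{v-t}\sigma_v^2+\sum_{v>t}\sigma_v^2\le3\sigma_t^2$. Given any $0\le k<p$, take the largest $t$ with $\sigma_t^2\ge s_{k+1}$. Then $\sigma_t^2<2s_{k+1}$, and either $t=0$ or $k_t\le k$. So $kx\le2^i\tau_k$ implies $x\le\gamma_{(t-i)_+}$ and $\phi(x)\le6\cdot2^is_{k+1}$. This proves the first part of \eqref{eq:phi}.

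\emph{Step 2: sample eigenvalues.} Work in the eigenbasis of $\Sigma$. By Lemma~\ref{lem:conc}(a), w.h.p.\ all $\hS_{jj}\le2\lambda_j$, and the leading submatrix of $\hS$ of order $\lfloor\bar n\rfloor\wedge p$ dominates half that of $\Sigma$. The variational characterization of eigenvalues gives
\[
\sum_{j>k}\hl_j\le2\tau_k\quad\text{for all }k,\qquad\hl_j\ge\lambda_j/4\quad\text{for }j\le\bar n .
\]
Thus $k\hl_j\le2\tau_k$ for $k=\lfloor j/2\rfloor$, which proves the second part of \eqref{eq:phi}. Put $\omega_t=\tr(\hS M_t^{-2})$ and $k=k_t$. By \eqref{eq:sched},
\begin{equation}\label{eq:omega}
\tr F_t\le3k,\qquad\omega_t\le\sum_{j\le k}\frac4{\lambda_j}+\frac{2\tau_k}{\gamma_t^2}\le\frac{6A_k}{\sigma_t^2},\qquad\gamma_t^2\omega_t\le\frac{6K^2\sigma_t^2}{A_k}.
\end{equation}
For $k\ge K$, the last bound follows from the middle one and $\gamma_t=K\sigma_t^2/A_k$. For $k<K$, it follows from $\gamma_t^2\omega_t\le\gamma_t\tr F_t$.

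\emph{Step 3: the conditions of Lemma~\ref{lem:general}.} Let $X=(X_1,\dots,X_n)$. The whole ideal process depends on $X$ only through $\hS$. Its joint law with $X$ is therefore unchanged if $X$ is multiplied on the right by an independent uniform orthogonal matrix. By Lemma~\ref{lem:conc}(c), any matrix $B$ determined by $\hS$ and the ideal process satisfies $\max_i\|BX_i\|^2\le CL\tr(B\hS B^\top)$ w.h.p. In particular, clipping is inactive when $u^\top\hS u\le1$.

All the matrices $F_v,M_v$ commute, $\|F_v\|\le1$, and $M_t^{-1}F_{v+1}=F_tM_{v+1}^{-1}$. So, with $k=k_t$,
\[
\EE\big[\|\hS^{1/2}M_t^{-1}e_{t-1}\|^2\mid\hS\big]\le\sum_{v<t}\sigma_v^2\omega_{v+1}\le12\,tA_k .
\]
By \eqref{eq:fix}, \eqref{eq:omega} and Lemma~\ref{lem:conc}(b), w.h.p.
\begin{equation}\label{eq:RD}
\max_i|X_i^\top M_t^{-1}(y_{t-1}+\gamma_tu)|^2\le CL^3A_k,\qquad\max_i\|\gamma_tM_t^{-1}X_i\|^2\le CLK^2\sigma_t^2/A_k .
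\end{equation}
The product of the two square roots is at most $CL^2K\sigma_t\le c\,n\eps_0\sigma_t/\sqrt{L_0}$.

Finally, $B=M_t^{-1/2}X/\sqrt n$ has $\|B\|\le1$ and $\|B\|_{\rm F}^2\le3k$. Apply Lemma~\ref{lem:conc}(c) with $d=3m$ and $x=CmL$, and take a union bound. Every set of $3m$ columns of $B$ has squared spectral norm at most $C(k+mL)/n\le1/2$ w.h.p.

So Lemma~\ref{lem:general} applies along the ideal process w.h.p. Coupling the actual and ideal releases one at a time loses probability $C\delta_0$ per release. \qed

\subsection{Proof of Lemma~\ref{lem:power}}

Write $\Gamma_q=VDV^\top$ with $D$ diagonal and positive, and put $H=(V^\top YY^\top V)^{-1}$. By Lemma~\ref{lem:conc}(b), $H\preceq CpI$ at the random start w.h.p.

Condition on $Y$, and let $B=DV^\top Y$. Rotate the column indices so that $B$ vanishes outside its first $q$ columns. Then $V^\top\Xi=S(G_1,G_2)$ for a square matrix $S$ and standard Gaussian blocks, where $G_1$ has $q$ columns. For every vector $v$,
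\[
\|Z^\top Vv\|^2\ge(1-\eta)\|B^\top v\|^2+\big(\sigma_{\min}(G_2)^2-\eta^{-1}\|G_1\|^2\big)\|S^\top v\|^2 .
\]
Since there are $C(q+L)$ columns, the last term is nonnegative w.h.p. Hence $(V^\top ZZ^\top V)^{-1}\preceq(1-\eta)^{-1}D^{-1}HD^{-1}$.

The matrix $Q=Z(V^\top Z)^+$ has columns in the range of $Z$ and satisfies $V^\top Q=I$. Among such matrices, the smallest value of $Q^\top Q$ is the next value $H'$ of $H$. Put $b=\lambda_{q+1}(\Gamma)+\nu$, which bounds $\|(I-VV^\top)Z\|$. Then
\[
H'\preceq Q^\top Q\preceq I+\frac{b^2}{1-\eta}D^{-1}HD^{-1}.
\]
Let $\rho_j=b^2/((1-\eta)D_{jj}^2)$. After $t$ steps, $H\preceq\diag(h_j)$ with $h_j=\sum_{i<t}\rho_j^i+Cp\rho_j^t$. If $\rho_j\le1-\eta$ and $t\ge CL$, then $1-1/h_j\le\rho_j+Cp\rho_j^t\le\rho_j/(1-\eta)$. The final bound is trivial if $\rho_j>1-\eta$. Therefore
\[
\|(I-YY^\top)\Gamma_q\|^2=\|D(I-H^{-1})D\|\le b^2/(1-\eta)^2 .\qquad\qed
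\]

\subsection{Proof of Lemma~\ref{lem:ibp}}

By equivariance, rotating $W$ by an angle $\theta$ in the $(j,k)$ plane has the same effect on $\EE\xi_{jk}$ as rotating the law of the data. The score of one observation at $\theta=0$ is $b_{jk}Z_{ij}Z_{ik}$. Differentiating under the integral gives the identity.

Fix $i$, and let $f(W,z)=\sum_{j<k}b_{jk}\xi_{jk}(W)z_jz_k$ and $v^2=\EE\sum b_{jk}^2\xi_{jk}^2$. Let $P$ be the law of $(W,Z_i)$ and $P_0$ the product of its marginals. Then $\int f\,dP_0=0$ and $\int f^2dP_0=v^2$. Replace $X_i$ in the input by an independent copy. Privacy shows that the measures $P_+=(P-e^\eps P_0)_+\le P$ and $P_-=(e^{-\eps}P_0-P)_+\le P_0$ have mass at most $\delta$. Also $|P-P_0|\le(e^\eps-1)P_0+P_++P_-$.

Since $|f|\le(\sum b_{jk}^2\xi_{jk}^2)^{1/2}\|z\|^2$, H\"older's inequality gives
\[
\int|f|\,dP_\pm\le v\,(\EE\|Z_i\|^{12})^{1/6}\delta^{1/3}\le Cvp\,\delta^{1/3}\le C\eps v .
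\]
Thus $\int f\,dP\le C\eps v$. Summing over $i$ completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:pair}}

Let $w_j$ be the rows of $WV$, written as columns. Put $S=mG$, $S'=m'G'$ and $Q=(S'+m'\iota I)^{-1}$. Take $\xi_{jk}=\mathbf 1_\cE\,w_j^\top Qw_k$ for $j\in B$ and $k\in B'$. These rotations do not change $V$ or $\cE$, and $\partial_{jk}S'=w_jw_k^\top+w_kw_j^\top$. Hence, on $\cE$,
\begin{align*}
\sum_{j,k}\partial_{jk}\xi_{jk}&=m'\tr(QS)-m\tr(QS')-\tr(QS)\tr(QS')-\tr(QSQS')\\
&\ge(m'-d-1)\tr(QS)-md,
\end{align*}
because $\tr(QS')\le d$ and $QS'Q\preceq Q$. Likewise $\sum\xi_{jk}^2=\tr(QSQS')\le\tr(QS)$. Let $a=\EE[\tr(QS)\mid\cE]$. Lemma~\ref{lem:ibp} gives $(m'-d-1)a\le md+CN\sqrt{\rho a}$, so
\[
\sqrt a\le\sqrt{\frac{md}{m'-d-1}}+\frac{CN\sqrt\rho}{m'-d-1}.
\]
Multiplying by $\sqrt{m'/(md)}$ proves the claim. \qed

\subsection{Proof of Lemma~\ref{lem:huge}}

Since $h\le n$, the block lies after $I_0$, and $\|W_B\|_{\rm F}^2\le\ell$. Condition on the data, and let $e$ be a unit vector orthogonal to all but at most one observation. We claim that
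\begin{equation}\label{eq:off}
\EE\min\{1,\|W^\top e\|^2/\ell\}\le C/p .
\end{equation}
By privacy and $\delta\le1/p$, we may replace the exceptional observation by zero. Let $\Pi$ project onto the orthogonal complement of the observations, of $e$, and of the coordinates in $I_0$. Its rank is at least $p-n-r-1\ge p/2$, and $\|\Pi W\|_{\rm F}^2\le\ell$. The law of $W$ is invariant under orthogonal maps of the range of $\Pi+ee^\top$. So the ratio $\|W^\top e\|^2/(\|W^\top e\|^2+\|\Pi W\|_{\rm F}^2)$ has mean at most $2/p$. Twice this ratio bounds the minimum in \eqref{eq:off}.

Let $X=(X_1,\dots,X_n)$, and let $d_i$ be the distance from $X_i$ to the span of the other observations. The $i$-th row of $X^+$ is $e_i^\top/d_i$ for a unit vector $e_i$ orthogonal to the others. From $W=XX^+W+(I-XX^+)W$ we get
\[
\|W_B\|_{\rm F}^2\le2\sum_{i\le n}\frac{\|X_B\|^2}{d_i^2}\|W^\top e_i\|^2+2\sum_{j\in B}\|W^\top f_j\|^2,
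\]
where the $f_j$ are unit vectors orthogonal to all observations. By \eqref{eq:off},
\[
\EE\frac{\|W_B\|_{\rm F}^2}\ell\le\frac Cp\Big(m_B+\sum_{i\le n}\EE\Big[1+\frac{\|X_B\|^2}{d_i^2}\Big]\Big).
\]
Restricting to the coordinates in $B$ shows that $d_i^2$ dominates $(\mu_B/2)\chi^2_{m_B-n+1}$. Also $\EE\|X_B\|^4\le C\mu_B^2m_B^2$. By the Cauchy--Schwarz inequality, each expectation in the sum is at most $C$. \qed

\subsection{Proof of Lemma~\ref{lem:chain}}

Let $K=N/\sqrt r$ and $H=4JK$. By \eqref{eq:target}, $r\le h\le K\le n$. Call a block \emph{thick} if $m_B>H$ and \emph{huge} if $m_B>8Jn$. Huge blocks are thick, and thick blocks lie after $h$.

\emph{Step 1: noise levels of thick blocks.} The event $\cE=\{\ell\le2rt\}$ has probability at least $1/2$. Let $d=\lceil r/2\rceil$, and let $V$ hold the top $d$ eigenvectors of $W_{I_0}^\top W_{I_0}$. Both $\cE$ and $V$ depend only on $W_{I_0}$. On $\cE$ we have $\tr(I-W_{I_0}^\top W_{I_0})\le r/4$, and so $W_{I_0}^\top W_{I_0}\succeq VV^\top/2$. For a thick block define
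\[
G_B=V^\top W_B^\top W_BV/m_B,\qquad v_B=\exp\EE\big[d^{-1}\log\det G_B\mid\cE\big].
\]
Jensen's inequality gives $v_B\le\EE[d^{-1}\tr G_B\mid\cE]$. With Lemma~\ref{lem:huge}, this yields
\begin{equation}\label{eq:vup}
m_Bv_B\le Ct,\qquad\text{and}\qquad pv_B\le Ct\quad\text{if $B$ is huge}.
\end{equation}

Apply Lemma~\ref{lem:pair} to $(I_0,B)$, with the identity matrix in place of $V$ and with the sure event. Use $(V^\top SV)^{-1}\preceq V^\top S^{-1}V$ for $S\succ0$, and let $\iota\downarrow0$. We find that $G_B$ is almost surely invertible on $\cE$, and
\[
\frac1{v_B}\le\EE\big[d^{-1}\tr G_B^{-1}\mid\cE\big]\le Cr+\frac{CK^2\lambda_h}{m_B\mu_B}.
\]
By \eqref{eq:vup}, $Crv_B\le1/2$ when $t\le c$. Hence
\begin{equation}\label{eq:vstart}
m_B\mu_B/H^2\le C\lambda_hv_B .
\end{equation}
For thick $B$ preceding thick $B'$, Jensen's inequality gives $v_B/v_{B'}\le\EE[d^{-1}\tr(G_{B'}^{-1}G_B)\mid\cE]$. Since $(d+1)/m_{B'}\le1/(2J)$ and $K=H/(4J)$, Lemma~\ref{lem:pair} yields
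\begin{equation}\label{eq:vstep}
\min\Big\{1,\ \frac{m_Bm_{B'}\mu_{B'}}{H^2\mu_B}\Big\}\le\Big(1+\frac CJ\Big)\frac{v_{B'}}{v_B}.
\end{equation}

\emph{Step 2: the recursion on groups.} Form consecutive groups of blocks as follows. Among the blocks not yet assigned, choose one that maximizes $m_B\mu_B$, and let the next group end with it. Call this block the \emph{leader} of group $g$, and write $m_g,\mu_g,v_g$ for its parameters. A group is thick or huge if its leader is. Group $g$ has at most $Jm_g$ indices, all with $\lambda_j\ge\mu_g$. The sum of the $\lambda_j$ from its first index onward is at most $2Jm_g\mu_g$.

Let $u_g$ be the value of $s_j(r,8J^3n)$ at the first index of group $g$. Consider the groups up to and including the first huge one, or all groups if none is huge. At most $8J^3n$ indices precede any of them, so the cutoff in \eqref{eq:rec} is not reached. Put $a_0=1$ and $a_g=m_gu_g/\mu_g$. Since $\beta=(8J^3K)^{-2}$ for this profile,
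\begin{equation}\label{eq:group}
u_g\le\beta\cdot2Jm_g\mu_g\cdot J^2\max_{f<g}a_f\le\frac{m_g\mu_g}{H^2}\max_{f<g}a_f .
\end{equation}
If $g$ is not thick, \eqref{eq:group} gives $a_g\le\max_{f<g}a_f$. So the first maximizer $f=f(g)$ in \eqref{eq:group} is either $0$ or a thick group.

Let $g$ be thick. If $f=0$, then $u_g\le C\lambda_hv_g$ by \eqref{eq:vstart}. If $f$ is thick, then $u_g\le u_f$, \eqref{eq:group} and \eqref{eq:vstep} give $u_g/v_g\le(1+C/J)u_f/v_f$. There are at most $J$ groups, so $u_g\le C\lambda_hv_g$ for every thick $g$.

\emph{Step 3: summation.} Group $g$ contributes at most $Jm_gu_g$ to the sum of the profile. If $g$ is thick, this is at most $CJ\lambda_ht$ by \eqref{eq:vup}. The same bound holds if $g$ is not thick but $f(g)$ is, because then $m_gu_g\le m_fu_f$. If $g$ is not thick and $f(g)=0$, the contribution is at most $Jm_g^2\mu_g/H^2\le rm_g^2\mu_g/N^2$.

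The first huge group and everything after it contribute at most $pu_g\le C\lambda_ht$, again by \eqref{eq:vup}. A group that meets $(h_0,p]$ has its leader there. Adding these bounds proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:profile}}

Part (i) follows by induction on $k$, since $A_k$ is increasing in $s_1,\dots,s_k$. The lower bound in (ii) follows from $A_k\ge1$.

For the upper bound in (ii), it suffices to treat $k\le K$; note that $K\le n$. Let $k_0\ge0$ be the first index with $\tau_{k_0}>2K\lambda_{k_0+1}$, or $\infty$ if there is none. For $k<k_0\wedge K$,
\[
A_{k+1}\le A_k(1+\beta\tau_k/\lambda_{k+1})\le A_k(1+2/K).
\]
So $s_{k+1}\le e^2\beta\tau_k$ for $k\le k_0\wedge K$. For $k_0<k\le K$ we have $\tau_k\ge\tau_{k_0}/2$, and hence $s_{k+1}\le s_{k_0+1}\le2e^2\beta\tau_k$.

For (iii), we have $s_{r+1}\le\beta\tau_rA_r$, and induction gives $s_{k+1}\ge s_{r+1}\tau_k/\tau_r$ for $k\ge r$. By \eqref{eq:cond}, $\tau_k\ge\tau_r/2$ for $r\le k\le r+r/(2\kappa)$. Summing over these $k$ gives the claim.

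For (iv), let $4\kappa K<k\le p/2$. By regularity,
\[
\beta\tau_kA_k\ge\beta\cdot k\lambda_{2k}\cdot\frac{ks_k}{2\lambda_{\lceil k/2\rceil}}\ge\frac{k^2}{2\kappa K^2}\,s_k\ge s_k ,
\]
so the profile does not decrease at $k$. Thus $s_{k+1}\ge\beta\tau_{k\wedge4\kappa K}$ for all $k\le p/2$. If $r\le p/4$, these indices carry at least a third of the sum in (iv), whose terms are nonincreasing. If $r>p/4$, then $4\kappa K\ge p$ and (ii) suffices. \qed

\end{document}
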